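\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wro}{Wr}
\DeclareMathOperator{\zhu}{Zhu}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ga}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vpb}{\overline{\varphi}}
\newcommand{\vac}{\left|0\right>}

\title{Trivial associated variety does not imply $C_2$-cofiniteness}
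\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A strongly finitely generated vertex operator algebra of CFT type is $C_2$-cofinite exactly when its associated variety is a point. We show that strong finite generation cannot be dropped from this criterion, or even weakened to finite generation. Inside a free field algebra we construct a finitely generated vertex operator algebra $V$ of CFT type whose $C_2$-algebra is infinite dimensional and has nilpotent maximal ideal. The Virasoro element of $V$ is algebraic in the Zhu algebra, and yet the Zhu algebra is infinite dimensional. We also prove a criterion that needs no hypothesis on generators: a vertex operator algebra of CFT type is $C_2$-cofinite if and only if it has finitely many irreducible weak modules.
\end{abstract}

\section{Introduction} \label{intro}

In \cite{Zhu} Zhu introduced two quotients of a vertex operator algebra $V$. One is the associative algebra $\zhu(V)$, which governs the irreducible positive energy $V$-modules. The other is the commutative algebra $R_V = V/C_2(V)$, and $V$ is said to be \emph{$C_2$-cofinite} if $R_V$ is finite dimensional. This condition underlies Zhu's modular invariance theorem, and it forces $\zhu(V)$ to be finite dimensional. Zhu conjectured that it holds whenever $V$ is rational.

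In \cite{Ar} Arakawa gave the condition a geometric form. The \emph{associated variety} $X_V$ is the maximal spectrum of $R_V$. If $V$ is of CFT type and strongly finitely generated then $R_V$ is finitely generated, and so $V$ is $C_2$-cofinite if and only if $X_V$ is a point.

Recent work on Zhu's conjecture passes through this criterion. In \cite{DGRZ} Dong, Gao, Ren and Zhu prove that a simple strongly finitely generated $V$ of CFT type with $\dim \zhu(V) < \infty$ is $C_2$-cofinite. In \cite{Liu} Liu treats rational $V$ with $C_1$-cofinite irreducible modules and modular invariant trace functions. Both papers show that $X_V$ is a point and then use finite generation of $R_V$, which is assumed in \cite{DGRZ} and deduced from the other hypotheses in \cite{Liu}. For simple unitary $V$ the conjecture is proved in \cite{DRXZ}. In general one has only the theorem of Dong and Zhang \cite{DZ}: if the class $[\omega] \in \zhu(V)$ of the Virasoro element is algebraic, then $V$ is finitely generated. Finite generation allows all products $a_{(n)}b$, and it does not obviously say anything about $R_V$.

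This leaves two questions. Is a finitely generated vertex operator algebra $C_2$-cofinite as soon as $X_V$ is a point? Does algebraicity of $[\omega]$ imply strong finite generation? The first is an analog of the Kurosh problem for nil algebras. In the present paper we answer both in the negative, with a single example. We construct a finitely generated vertex operator algebra $V$ of CFT type over $\C$ such that
\[
\dim R_V = \infty \quad \text{and} \quad (R_V)_+^N = 0 \text{ for some } N,
\]
where $(R_V)_+$ is the ideal spanned by the elements of positive weight (Theorems \ref{main} and \ref{zhuthm}). The class $[\omega]$ is algebraic, and $\zhu(V)$ is infinite dimensional although $\gr \zhu(V)$ has nilpotent maximal ideal.

What the associated variety misses can be seen in the weak modules. In \cite{ABD} Abe, Buhl and Dong proved that a $C_2$-cofinite vertex operator algebra of CFT type has finitely many irreducible weak modules. Converses are known under hypotheses on reducible modules: complete reducibility in \cite{Li} and \cite{DY}, and local finiteness of $L_0$ on every weak module in \cite{Mi}. We prove the converse with no such hypothesis. Any vertex operator algebra that is not $C_2$-cofinite has a continuum of irreducible weak modules (Theorem \ref{weak}).

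We do not settle Zhu's conjecture. Our example is neither simple nor rational, and we do not know whether a simple example exists.

\subsection{Outline of the paper}

In section \ref{prelim} we fix notation, and in section \ref{motivation} we explain the idea of the construction. In section \ref{defsec} we define $V$, introduce a grading of it by \emph{defect}, and show that it is not $C_2$-cofinite. Section \ref{boundsec} contains the main step, which is that the defect is bounded on $R_V$. In section \ref{zhusec} we study $\zhu(V)$ and deduce that $V$ is finitely generated. Section \ref{repnthry}, on weak modules, is independent of sections \ref{defsec}--\ref{zhusec}.

\subsection{Basic definitions} \label{prelim}

We work over $\C$ and follow the conventions of \cite{Kac} for vertex superalgebras. We write $\vac$ for the vacuum, $T$ for the translation operator, and $Y(a, z) = \sum_n a_{(n)} z^{-n-1}$. If $a$ has conformal weight $\D_a$ we put $a_n = a_{(n+\D_a-1)}$.

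A \emph{vertex operator algebra} is a purely even vertex algebra $V = \oplus_{\D \in \Z} V_\D$, graded by the operator $L_0$ of a Virasoro element $\omega$, with $\dim V_\D < \infty$ and with $V_\D = 0$ for $\D \ll 0$. It is \emph{of CFT type} if $V = \C\vac \oplus V_+$, where $V_+ = \oplus_{\D > 0} V_\D$. It is \emph{finitely generated} if some finite set lies in no proper vertex subalgebra. It is \emph{strongly finitely generated} if it is spanned by vectors $a^1_{(-n_1)} \cdots a^k_{(-n_k)}\vac$ with $n_i \geq 1$ and with the $a^i$ taken from a finite set.

A \emph{weak $V$-module} is a module over the vertex algebra $V$, with no grading assumed. It is a \emph{positive energy} module if it has a $\Z_+$-grading in which $a_n$ lowers degree by $n$. For a weak module $M$ let
\[
C_2(M) = \C\{a_{(n)}x \mid a \in V,\ x \in M,\ n \leq -2\}.
\]
The quotient $R_V = V/C_2(V)$ is a graded commutative algebra with product $a_{(-1)}b$. It is generated by the image of any set of strong generators.

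The Zhu algebra is the quotient of $V$ by the span of the vectors
\[
a \circ b = \sum_{j \in \Z_+} \binom{\D_a}{j} a_{(j-2)}b.
\]
It acts on the degree zero piece of a positive energy module by $[a] \mapsto a_0$ \cite{Zhu}. Since $a \circ b$ equals $a_{(-2)}b$ plus terms of lower weight, the weight filtration of $\zhu(V)$ gives a surjective algebra homomorphism
\begin{align} \label{surj}
R_V \twoheadrightarrow \gr \zhu(V)
\end{align}
which commutes with the automorphisms of $V$ (see \cite{ALY}).

\subsection{Motivation for the construction} \label{motivation}

If one asks for neither a Virasoro element nor finite generation, then examples are easy to find: adjoin a unit to a graded $\C[T]$-module with infinitely many generators and zero multiplication. Square-zero extensions also produce vertex operator algebras that are not strongly finitely generated (see for instance \cite{VW}). But such an extension does not change the associated variety. The difficulty is that $\omega$ itself must become nilpotent in $R_V$.

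The associated variety of the $\beta\ga$ system is the plane with coordinates $\beta$ and $\ga$, and the Virasoro element vanishes on it. We look for a subalgebra which contains $\omega$, and in which every polynomial $f(\beta, \ga)$ occurs, but only multiplied by something that vanishes on the plane. Then the plane should collapse to a point while the polynomials supply infinitely many generators. We obtain such a subalgebra by adding a $bc$ system and taking the image of a product of two odd derivations. The first of these is the chiral de Rham differential of the affine line \cite{MSV}.

\section{\texorpdfstring{The vertex operator algebra $V$}{The vertex operator algebra V}} \label{defsec}

\subsection{Free fields} \label{freefields}

Let $\cW$ be the vertex superalgebra freely generated by even elements $\beta, \ga$ and odd elements $b, c$, all of weight $\frac12$, with
\[
\beta_{(0)}\ga = -\ga_{(0)}\beta = \vac, \qquad b_{(0)}c = c_{(0)}b = \vac.
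\]
Let $F$ be freely generated by an odd element $\psi$ of weight $\frac12$ with $\psi_{(0)}\psi = \vac$. Let $S$ be freely generated by odd elements $\chi^\pm$ of weight $1$ with $\chi^+_{(1)}\chi^- = -\chi^-_{(1)}\chi^+ = \vac$. All other non-negative products of generators are zero. We put
\[
\cA = F \otimes S \quad \text{and} \quad \cF = \cW \otimes \cA.
\]
The standard Virasoro elements of $\cW$, $F$ and $S$ have central charges $0$, $\frac12$ and $-2$, and $\omega$ denotes their sum. The factor $\cA$ serves only to correct parities and weights.

For a generator $a$ and $n \in \Z_+$ put $a^{[n]} = a_{(-n-1)}$. We identify $\cF$ with the free supercommutative algebra in the variables $a^{[n]}$, and write $a$ for $a^{[0]}$. Products written without a subscript are taken in this algebra. The field $a(z) = Y(a, z)$ is the sum of
\[
a_+(z) = \sum_{n \in \Z_+} a^{[n]} z^n \quad \text{and} \quad a_-(z) = \sum_{n \in \Z_+} a_{(n)} z^{-n-1}.
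\]
The coefficients of $a_+(z)$ are multiplication operators, and those of $a_-(z)$ are multiples of partial derivatives. The field of a monomial is the normally ordered product of the corresponding derivatives of generating fields. We call the variables $\beta^{[n]}$ and $\ga^{[n]}$ \emph{bosons}, and we grade $\cF$ by the number of bosons in a monomial. In this notation the Virasoro element of $\cW$ is
\[
\omega_\cW = \tfrac12 \left( \beta\, T\ga - (T\beta)\, \ga + (Tb)\, c - b\, Tc \right).
\]

Let $\cE \subseteq \cF$ and $\cA^0 \subseteq \cA$ be the subalgebras spanned by the even elements of integer weight. They are vertex operator algebras of CFT type, and $\cA^0 = F_{\overline 0} \otimes S_{\overline 0}$. We form $C_2(\cA)$ by regarding $\cA$ as an $\cA^0$-module.

\begin{lemma} \label{aux}
There exists $s \in \Z_+$ such that $\cA_\D \subseteq C_2(\cA)$ for all $\D > s$.
\end{lemma}

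\begin{proof}
The even part $F_{\overline 0}$ is the simple Virasoro vertex operator algebra of central charge $\frac12$, which is $C_2$-cofinite \cite{DLMorb}. The even part $S_{\overline 0}$ is $C_2$-cofinite by \cite{Abe}. In both cases the even and odd parts are irreducible modules over the even part. By Proposition 5.2 of \cite{ABD}, $M/C_2(M)$ is finite dimensional for every irreducible module $M$ over a $C_2$-cofinite vertex operator algebra of CFT type. Hence $\cA/C_2(\cA)$, which is a quotient of $F/C_2(F) \otimes S/C_2(S)$, is finite dimensional.
\end{proof}

We fix such an $s$ from now on.

\subsection{Formal definition}

Put $Q_1 = (c\beta)_{(0)}$ and $Q_2 = (c\ga)_{(0)}$. These are odd derivations of the vertex superalgebra $\cF$, and they preserve weight. They satisfy
\begin{align} \label{Qgen}
Q_1 b = \beta, \quad Q_1 \ga = c, \qquad Q_2 b = \ga, \quad Q_2 \beta = -c,
\end{align}
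and they kill the remaining generators. Because $[Q_i, a^{[n]}] = (Q_i a)^{[n]}$, they are also derivations of the supercommutative product. From (\ref{Qgen}) we get $Q_1^2 = Q_2^2 = Q_1Q_2 + Q_2Q_1 = 0$. Let
\[
Q = Q_1 Q_2.
\]
This operator is even, it preserves $\cE$, and $Q_i Q = 0$.

\begin{defn}
We put $V = \cA^0 + Q\cE \subseteq \cE$.
\end{defn}

For three series $f_1, f_2, f_3$ in $z$, at most one of them odd, we write $\wro(f_1, f_2, f_3)$ for the Wronskian determinant. We use the same notation for elements of $\cF$, with $T$ in place of $\partial_z$.

\begin{lemma} \label{elements}
Let $f \in \C[\beta, \ga]$ be homogeneous of degree $k$. Then
\begin{align}
Q(b f) &= (k+1)\, c f, \label{cf} \\
Q(b\, Tb) &= -2\, \omega_\cW, \label{vir} \\
Q(b\, Tb\, T^2b) &= \wro(\ga, \beta, b) + X', \label{X}
\end{align}
where $X'$ contains no bosons.
\end{lemma}

\begin{proof}
We have $Q_2(bf) = \ga f + b\, c\, \partial_\beta f$. Applying $Q_1$ gives $c\,(f + \ga\, \partial_\ga f + \beta\, \partial_\beta f)$, which is (\ref{cf}). Next $Q_2(b\, Tb) = \ga\, Tb - b\, T\ga$, and applying $Q_1$ gives
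\[
c\, Tb + \ga\, T\beta - \beta\, T\ga + b\, Tc = -2\, \omega_\cW.
\]
Finally $Q_2(b\, Tb\, T^2b) = \ga\, Tb\, T^2b - b\, T\ga\, T^2b + b\, Tb\, T^2\ga$. The terms in which $Q_1$ acts on a derivative of $\ga$ contain no bosons. The other six terms are those of the Wronskian.
\end{proof}

\begin{prop} \label{isvoa}
The space $V$ is a vertex operator algebra of CFT type, with Virasoro element $\omega$. For $a \in V$, $w \in \cE$ and $n \in \Z$ we have
\begin{align} \label{Qlinear}
a_{(n)} Qw = Q(a_{(n)}w).
\end{align}
\end{prop}

\begin{proof}
Both $Q_1$ and $Q_2$ kill $V$, so they commute with the modes of elements of $V$. This gives (\ref{Qlinear}). In the same way $(Qw)_{(n)}a = Q(w_{(n)}a)$. As $\cA^0$ is a subalgebra, so is $V$. It contains $\omega_\cW$ by (\ref{vir}), and it contains $\omega - \omega_\cW \in \cA^0$.
\end{proof}

\subsection{\texorpdfstring{$V$ is not $C_2$-cofinite}{V is not C2-cofinite}}

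The group $SL_2$ acts on $\C\beta \oplus \C\ga$. This action extends to an action by automorphisms of $\cF$ which fix the odd generators and $\omega$, and which preserve the number of bosons. The operators $Q_1$, $Q_2$ transform like $\beta$, $\ga$. Since they anticommute, $Q$ commutes with $SL_2$. So $SL_2$ acts on $V$, on $R_V$ and on $\zhu(V)$. We say that the irreducible representation of dimension $2j+1$ has \emph{spin} $j$.

\begin{defn}
The \emph{defect} of the isotypic component of weight $\D$ and spin $j$ is $\D - j$. We write $V^{\geq d}$ for the sum of the components of $V$ of defect at least $d$.
\end{defn}

The spins occurring in a tensor product of representations of spins $j$ and $j'$ are at most $j + j'$. Therefore
\begin{align} \label{additive}
(V^{\geq d})_{(n)} V^{\geq d'} \subseteq V^{\geq d + d' - n - 1}.
\end{align}

\begin{lemma} \label{positive}
$V_+ \subseteq V^{\geq 1}$.
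\end{lemma}

\begin{proof}
Let $\D \geq 1$. A monomial in $\cE_\D$ has at most $2\D$ bosons. If it has $2\D$ bosons then it lies in $\C[\beta, \ga]$. It cannot have $2\D - 1$ bosons, since it would then contain exactly one odd variable. The span of the monomials with $k$ bosons involves only spins at most $k/2$. So the only component of $\cE_\D$ of defect less than $1$ is the irreducible representation $\C[\beta, \ga]_\D$, of spin $\D$. This representation is not contained in $V$, because $Q_2 \beta^{2\D} \neq 0$.
\end{proof}

\begin{prop} \label{infinite}
For each $k \in \Z_+$ the vector $u_k = \psi\, c\, \beta^{2k}$ lies in $V$ but not in $C_2(V)$. In particular $\dim R_V = \infty$.
\end{prop}

\begin{proof}
By (\ref{cf}) we have $(2k+1) u_k = Q(\psi\, b\, \beta^{2k}) \in Q\cE$. The vector $u_k$ has weight $k+1$ and spin $k$, so its defect is $1$. But $C_2(V)$ is spanned by vectors $a_{(n)}v$ with $a \in V_+$ and $n \leq -2$. It therefore lies in $V^{\geq 2}$, by (\ref{additive}) and Lemma \ref{positive}.
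\end{proof}

\section{\texorpdfstring{The defect is bounded on $R_V$}{The defect is bounded on the C2-algebra}} \label{boundsec}

In this section we prove the following.

\begin{prop} \label{bounded}
There exists $D \in \Z_+$ such that every isotypic component of $V$ of defect greater than $D$ lies in $C_2(V)$.
\end{prop}

\subsection{Passing to the free field algebra}

Suppose that the component of $R_V$ of weight $\D$ and spin $j$ is nonzero. Choose a nonzero linear functional $\la$ on $V$ which vanishes on $C_2(V)$ and on all the other isotypic components. We must bound $\D - j$ independently of $\la$.

If $\la$ vanishes on $Q\cE$ then it is nonzero on $\cA^0_\D$. Since $C_2(\cA) \cap \cA^0 = C_2(\cA^0) \subseteq C_2(V)$, Lemma \ref{aux} gives $\D \leq s$. So we assume from now on that $\la(Q\cE) \neq 0$.

The grading of $\cF$ by parity and by weight modulo $\Z$ has four pieces, one of which is $\cE$. Define a functional $\vp \neq 0$ on $\cF$ to be $\la \circ Q$ on $\cE$ and zero on the other three pieces. It is supported on the component of weight $\D$ and spin $j$. The modes of elements of $V$ preserve the four pieces, so (\ref{Qlinear}) gives
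\begin{align} \label{ward}
\vp(a_{(n)}w) = 0 \quad \text{for all } a \in V,\ w \in \cF,\ n \leq -2.
\end{align}
Taking $a \in \cA^0$ and using Lemma \ref{aux}, we find that
\begin{align} \label{Abound}
\vp(\cW \otimes \cA_h) = 0 \quad \text{for } h > s.
\end{align}

Let $\theta$ be a linear functional on $\cF$ and let $A(z) : \cF \rightarrow \cF((z))$ be linear. We write $\deg_\theta A(z) \leq r$ if, for every $w \in \cF$, the series $\theta(A(z)w)$ contains no power $z^n$ with $n > r$. Thus (\ref{ward}) says that $\deg_\vp Y(a, z) \leq 0$ for all $a \in V$.

\begin{lemma} \label{strip}
Let $p$ be an operator on $\cF$ with $\theta \circ p = 0$. Suppose that
\[
A(z)\,p \pm p\,A(z) = \kappa z^{-l} B(z)
\]
for one choice of sign and some $\kappa \neq 0$. If $\deg_\theta A(z) \leq r$ then $\deg_\theta B(z) \leq r + l$.
\end{lemma}

\begin{proof}
We have $\kappa z^{-l} \theta(B(z)w) = \theta(A(z)\,pw)$.
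\end{proof}

Put $r = s + 2$.

\begin{lemma} \label{odd}
If $y \in Q\cW$ is odd and of homogeneous weight, then $\deg_\vp Y(y, z) \leq r$.
\end{lemma}

\begin{proof}
Write $y = Qy'$, with $y' \in \cW$ odd and of the same weight as $y$.

If this weight is not an integer then $\psi y = Q(\psi y') \in V$. We apply Lemma \ref{strip} to $A(z) = \psi(z) Y(y, z)$ and $p = \psi^{[s]}$. Indeed $\vp \circ p = 0$ by (\ref{Abound}), the operator $p$ anticommutes with $Y(y, z)$, and its anticommutator with $\psi(z)$ is $z^{-s-1}$.

If the weight is an integer then $\chi^+ y \in V$. We argue in the same way with $A(z) = \chi^+(z) Y(y, z)$ and $p = (\chi^-)^{[s]}$, whose anticommutator with $\chi^+(z)$ is $(s+1) z^{-s-2}$.
\end{proof}

Let $k_0$ be the largest number of bosons in a monomial on which $\vp$ is nonzero. Let $\vpb$ be the functional which agrees with $\vp$ on monomials with $k_0$ bosons and vanishes on all other monomials. Then $\vpb \neq 0$, it satisfies (\ref{Abound}), and it too is supported on the component of weight $\D$ and spin $j$. If all coefficients of $A(z)$ change the number of bosons by the same amount, then
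\begin{align} \label{homog}
\deg_\vp A(z) \leq r \quad \text{implies} \quad \deg_{\vpb} A(z) \leq r.
\end{align}

\subsection{Bounding the fermions}

\begin{lemma} \label{fermions}
We have $\vpb \circ c^{[n]} = 0$ for $n > r$, and $\vpb \circ b^{[n]} = 0$ for $n > r + 6$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{homog}) and Lemma \ref{odd}, applied to $y = c = Qb$.

For the second let $X$ be the element (\ref{X}), so that $\deg_\vp Y(X, z) \leq r$. Let $w$ be a monomial with $k_0 + 2$ bosons. Every term of $Y(X, z)w$ has at least $k_0 + 2$ bosons, except those in which both bosonic fields of the Wronskian act by derivatives. Hence
\[
\vp(Y(X, z)w) = \vpb\left( \wro(\ga_-(z), \beta_-(z), b(z))\, w \right).
\]
The right hand side vanishes on monomials with any other number of bosons, and the part $b_-(z)$ of $b(z)$ contributes only negative powers of $z$. It follows that
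\begin{align} \label{wrbound}
\deg_{\vpb} \wro(\ga_-(z), \beta_-(z), b_+(z)) \leq r.
\end{align}
Expanding the determinant, we have
\[
\wro(\ga_-(z), \beta_-(z), b_+(z)) = \sum_{p, q, n \in \Z_+} (p-q)(n+p+1)(n+q+1)\, z^{n-p-q-5}\, b^{[n]} \ga_{(p)} \beta_{(q)}.
\]
Since $\vpb$ is supported in one weight, $\vpb \circ b^{[n]} = 0$ for $n \gg 0$. If this holds for all $n$ we are done. Otherwise let $m$ be maximal with $\vpb \circ b^{[m]} \neq 0$. After composing the expansion with $\vpb$, only terms with $n \leq m$ and $p + q \geq 1$ remain. So the coefficient of $z^{m-6}$ is
\[
(m+1)(m+2)\, \vpb \circ b^{[m]} \circ P, \quad \text{where} \quad P = \ga_{(1)}\beta_{(0)} - \ga_{(0)}\beta_{(1)}.
\]
Now $P$ is a nonzero differential operator with constant coefficients in the bosonic variables, and it is homogeneous in weight. Its transpose on the graded dual of $\cF$ is multiplication by a nonzero polynomial in even variables, which is injective. So the coefficient above is nonzero, and (\ref{wrbound}) gives $m - 6 \leq r$.
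\end{proof}

\subsection{Bounding the bosons}

Put $r_1 = 2r + 8$.

\begin{lemma} \label{bosons}
There is an integer $e$, depending only on $r_1$, such that for $a = \beta$ and for $a = \ga$ we have
\[
\vpb \circ a^{[n]} = 0 \text{ for } n > r_1, \qquad \vpb \circ (a^{[n]})^e = 0 \text{ for } 1 \leq n \leq r_1.
\]
\end{lemma}

\begin{proof}
By (\ref{cf}) the odd element $c\, a^k$ lies in $Q\cW$, and its field is $c(z) a(z)^k$. So Lemma \ref{odd} gives $\deg_\vp c(z) a(z)^k \leq r$ for all $k \in \Z_+$. The modes of $a$ commute with one another, so
\[
a_+(z)^k = \sum_{i=0}^k \binom{k}{i} a(z)^i \left( -a_-(z) \right)^{k-i}.
\]
For each $w$ the vector $a_-(z)^{k-i}w$ is a polynomial in $z^{-1}$. Hence $\deg_\vp c(z) a_+(z)^k \leq r$. This operator raises the number of bosons by exactly $k$, so (\ref{homog}) gives the same bound for $\vpb$.

We now apply Lemma \ref{strip} to $\vpb$, with $A(z) = c(z) a_+(z)^k$ and $p = b^{[r+7]}$. We have $\vpb \circ p = 0$ by Lemma \ref{fermions}, and the anticommutator of $p$ with $c(z)$ is $z^{-r-8}$. The result is
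\begin{align} \label{powers}
\deg_{\vpb} a_+(z)^k \leq r_1 \quad \text{for all } k \in \Z_+.
\end{align}

Let $J \subseteq \C[a^{[0]}, a^{[1]}, \ldots]$ be the ideal generated by the coefficients of $z^n$ in $a_+(z)^k$, for all $n > r_1$ and all $k$. It depends only on $r_1$, and (\ref{powers}) says that $\vpb(J \cF) = 0$. Taking $k = 1$ shows that $a^{[n]} \in J$ for $n > r_1$. Now let $1 \leq n \leq r_1$ and $k = r_1 + 1$. Modulo the variables $a^{[i]}$ with $i > n$, the coefficient of $z^{nk}$ in $a_+(z)^k$ is $(a^{[n]})^k$. By descending induction on $n$, each of $a^{[r_1]}, \ldots, a^{[1]}$ lies in the radical of $J$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $\cK$ be the span of the monomials that involve neither $\beta^{[0]}$ nor $\ga^{[0]}$. Then $\cF = \C[\beta, \ga] \otimes \cK$ as graded representations of $SL_2$. By (\ref{Abound}) and Lemmas \ref{fermions} and \ref{bosons}, there is a finite set of monomials in $\cK$, depending only on $s$, such that $\vpb$ vanishes on $\C[\beta, \ga] \otimes u$ for every other monomial $u \in \cK$. So there is an integer $K$, depending only on $s$, such that $\vpb$ vanishes on $\C[\beta, \ga] \otimes \cK_h$ for all $h > K$.

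Since $\vpb$ is nonzero and is supported in weight $\D$ and spin $j$, the spin $j$ occurs in $\C[\beta, \ga]_{\D - h} \otimes \cK_h$ for some $h \leq K$. The first factor is irreducible of spin $\D - h$, and the spins in the second are at most $h$. Therefore $j \geq \D - 2h \geq \D - 2K$. We may take $D = \max\{s, 2K\}$.
\end{proof}

\begin{thm} \label{main}
The algebra $R_V$ is infinite dimensional, and $(R_V)_+^{D+1} = 0$. Thus $X_V$ is a point, but $V$ is neither $C_2$-cofinite nor strongly finitely generated.
\end{thm}

\begin{proof}
The first claim is Proposition \ref{infinite}. By (\ref{additive}) and Lemma \ref{positive}, an iterated $(-1)$-product of $D+1$ elements of $V_+$ lies in $V^{\geq D+1}$. This is contained in $C_2(V)$ by Proposition \ref{bounded}. So $(R_V)_+$ is nilpotent, and it is the only prime ideal of $R_V$. If $V$ were strongly finitely generated then $R_V$ would be generated by finitely many nilpotent elements, and would be finite dimensional.
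\end{proof}

\section{\texorpdfstring{The Zhu algebra of $V$}{The Zhu algebra of V}} \label{zhusec}

\begin{thm} \label{zhuthm}{\ }
\begin{itemize}
\item Each $SL_2$-isotypic component of $\zhu(V)$ is finite dimensional, and $[\omega]$ is algebraic.

\item $V$ is finitely generated.

\item $\zhu(V)$ is infinite dimensional, although the maximal ideal of $\gr \zhu(V)$ is nilpotent.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{bounded} the spin $j$ component of $R_V$ lies in weights at most $j + D$, so it is finite dimensional. By (\ref{surj}) the same is true of the spin $j$ component of $\zhu(V)$. In particular $[\omega]$ lies in the finite dimensional subalgebra $\zhu(V)^{SL_2}$, so $f([\omega]) = 0$ for some nonzero polynomial $f$.

The second claim now follows from \cite{DZ}, and we recall the argument. The relation $f([\omega]) = 0$ expresses a vector of the Virasoro subalgebra as a finite sum $\sum_i a^i \circ b^i$, with $a^i$ and $b^i$ homogeneous. Choose $n \geq 2$ larger than the weights of all $a^i$ and $b^i$, and larger than the absolute values of the roots of $f$. Let $U$ be the subalgebra generated by $\oplus_{\D \leq n} V_\D$. Then $f([\omega]) = 0$ holds in $\zhu(U)$. If $U \neq V$, then $V/U$ is a positive energy $U$-module whose lowest weight is a root of $f$ and is greater than $n$. This is impossible, so $U = V$.

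For the third claim, nilpotency follows from (\ref{surj}) and Theorem \ref{main}. Let $M$ be the Ramond Fock module of $\cF$, that is, the standard twisted module for the automorphism $e^{2\pi i L_0}$ in which $\beta$, $\ga$, $b$, $c$, $\psi$ have modes $a_n$ with $n \in \Z$ and the factor $S$ acts on its vacuum module (see \cite{Litw}). We take its degree zero piece to be
\[
M_0 = \C[\beta_0] \otimes \mathrm{Cl},
\]
where $\mathrm{Cl}$ is the Clifford algebra generated by $b_0$, $c_0$ and $\psi_0$. Since $V$ has integer weights, $M$ is an untwisted positive energy $V$-module. The fields $\psi(z)$, $c(z)$, $\beta(z)$ supercommute with one another, and $\beta(z)$ commutes with itself. So $u_k$ acts on $M$ through the field $\psi(z) c(z) \beta(z)^{2k}$, and its zero mode acts on $M_0$ by $\psi_0 c_0 \beta_0^{2k}$. These operators are linearly independent, and hence so are the classes $[u_k] \in \zhu(V)$.
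\end{proof}

\begin{rmrk}
By (\ref{Qlinear}) the subspace $Q\cE$ is an ideal of $V$. It is nonzero and does not contain $\vac$, so $V$ is not simple. Nor is $V$ rational, since a rational vertex operator algebra has finite dimensional Zhu algebra (\cite{DLM}, Theorem 8.1).
\end{rmrk}

\section{Representation theory} \label{repnthry}

In this section $V$ denotes an arbitrary vertex operator algebra. We use the observation of Li \cite{Li} that functionals on $R_V$ generate weak modules, together with Amitsur's linear independence argument for algebras of countable dimension \cite{Am}.

Let $\{M^i\}$ be a family of weak $V$-modules. Consider the vectors $x \in \prod_i M^i$ such that for each $a \in V$ we have $a_{(n)}x = 0$ for $n \gg 0$. By the commutator formula they form a subspace stable under all modes. On this subspace the sums in the Borcherds identity are finite, and the identity holds in each component. So the subspace is a weak $V$-module.

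\begin{thm} \label{weak}
Suppose $V$ is not $C_2$-cofinite. Then for all $\mu \in \C$ outside a countable set there is an irreducible weak $V$-module on which $L_0$ is diagonalizable, with eigenvalues in $\mu + \Z$. In particular $V$ has a continuum of pairwise non-isomorphic irreducible weak modules.
\end{thm}

\begin{proof}
The set $\Sigma$ of weights $\D$ with $(R_V)_\D \neq 0$ is infinite. For each $\D \in \Sigma$ choose a nonzero functional $f_\D \in V_\D^*$ which vanishes on $C_2(V)$. We regard it as a vector of weight $\D$ in the contragredient module $V'$ \cite{FHL}. The action on $V'$ is given by
\[
\left< a_n f, v \right> = (-1)^{\D_a} \sum_{i \in \Z_+} \frac{1}{i!} \left< f, (L_1^i a)_{(\D_a - i - 1 - n)} v \right>,
\]
so $a_n f_\D = 0$ whenever $n > \D_a$. This bound does not depend on $\D$. Therefore the vector $x = (f_\D)_{\D \in \Sigma}$ of $\prod_{\D \in \Sigma} V'$ generates a weak module $E$, which has countable dimension.

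Let $N$ be the operator on the product which multiplies the factor indexed by $\D$ by $\D$. It commutes with all modes, and $Nx = L_0 x$, so it preserves $E$. The module $E$ is spanned by the vectors $a^1_{n_1} \cdots a^k_{n_k} x$, and on such a vector $L_0$ acts as $N - \sum_i n_i$.

Let $\Lambda$ be the set of $\mu \in \C$ such that $x = (N - \mu) y_\mu$ for some $y_\mu \in E$. We claim that the vectors $y_\mu$ are linearly independent. Suppose $\sum_i \kappa_i y_{\mu_i} = 0$ with distinct $\mu_i$. Applying $\prod_i (N - \mu_i)$ gives $g(N)x = 0$, where
\[
g(t) = \sum_i \kappa_i \prod_{l \neq i} (t - \mu_l).
\]
So $g$ vanishes on the infinite set $\Sigma$. Hence $g = 0$, and evaluating at $\mu_i$ gives $\kappa_i = 0$. It follows that $\Lambda$ is countable.

If $\mu \notin \Lambda$ then $E/(N - \mu)E$ is a nonzero cyclic module, so it has an irreducible quotient. On this quotient $N$ acts as $\mu$, and so $L_0$ is diagonalizable with eigenvalues in $\mu + \Z$. Values of $\mu$ that differ modulo $\Z$ give non-isomorphic modules.
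\end{proof}

\begin{cor}
For a vertex operator algebra $V$ of CFT type the following are equivalent.
\begin{itemize}
\item $V$ is $C_2$-cofinite.

\item $V$ has finitely many irreducible weak modules up to isomorphism.

\item $V$ has countably many irreducible weak modules up to isomorphism.
\end{itemize}
\end{cor}

\begin{proof}
If $V$ is $C_2$-cofinite then every irreducible weak module is a positive energy module (\cite{ABD}, section 5). These correspond to the irreducible modules of the finite dimensional algebra $\zhu(V)$ \cite{Zhu}, so there are finitely many. The second condition implies the third, and the third implies the first by Theorem \ref{weak}.
\end{proof}

In particular the vertex operator algebra of section \ref{defsec} has a continuum of irreducible weak modules, even though its associated variety is a point.

\begin{thebibliography}{99}

\bibitem{Abe}
T. Abe,
\newblock ``A $\Z_2$-orbifold model of the symplectic fermionic vertex operator superalgebra,''
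\newblock Math. Z. \textbf{255}, 755-792 (2007).

\bibitem{ABD}
T. Abe, G. Buhl, C. Dong,
\newblock ``Rationality, regularity, and $C_2$-cofiniteness,''
\newblock Trans. Amer. Math. Soc. \textbf{356}, 3391-3402 (2004).

\bibitem{Am}
S. A. Amitsur,
\newblock ``Algebras over infinite fields,''
\newblock Proc. Amer. Math. Soc. \textbf{7}, 35-48 (1956).

\bibitem{Ar}
T. Arakawa,
\newblock ``A remark on the $C_2$-cofiniteness condition on vertex algebras,''
\newblock Math. Z. \textbf{270}, 559-575 (2012).

\bibitem{ALY}
T. Arakawa, C. H. Lam, H. Yamada,
\newblock ``Zhu's algebra, $C_2$-algebra and $C_2$-cofiniteness of parafermion vertex operator algebras,''
\newblock Adv. Math. \textbf{264}, 261-295 (2014).

\bibitem{DGRZ}
C. Dong, X. Gao, L. Ren, Y. Zhu,
\newblock ``Zhu's algebra and $C_2$-cofiniteness of vertex operator algebras,''
\newblock arXiv:2612.50767.

\bibitem{DLMorb}
C. Dong, H. Li, G. Mason,
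\newblock ``Modular-invariance of trace functions in orbifold theory and generalized Moonshine,''
\newblock Comm. Math. Phys. \textbf{214}, 1-56 (2000).

\bibitem{DLM}
C. Dong, H. Li, G. Mason,
\newblock ``Twisted representations of vertex operator algebras,''
\newblock Math. Ann. \textbf{310}, 571-600 (1998).

\bibitem{DRXZ}
C. Dong, L. Ren, F. Xu, Y. Zhu,
\newblock ``The equivalence of rationality and $C_2$-cofiniteness for unitary vertex operator algebras,''
\newblock arXiv:2612.44915.

\bibitem{DY}
C. Dong, N. Yu,
\newblock ``$\Z$-graded weak modules and regularity,''
\newblock Comm. Math. Phys. \textbf{316}, 269-277 (2012).

\bibitem{DZ}
C. Dong, W. Zhang,
\newblock ``Rational vertex operator algebras are finitely generated,''
\newblock J. Algebra \textbf{320}, 2610-2614 (2008).

\bibitem{FHL}
I. Frenkel, Y.-Z. Huang, J. Lepowsky,
\newblock ``On axiomatic approaches to vertex operator algebras and modules,''
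\newblock Mem. Amer. Math. Soc. \textbf{104}, no. 494 (1993).

\bibitem{Kac}
V. G. Kac,
\newblock \emph{Vertex Algebras for Beginners},
\newblock 2nd ed. (American Mathematical Society, Providence, RI, 1998).

\bibitem{Litw}
H. Li,
\newblock ``Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules,''
\newblock Contemp. Math. \textbf{193}, 203-236 (1996).

\bibitem{Li}
H. Li,
\newblock ``Some finiteness properties of regular vertex operator algebras,''
\newblock J. Algebra \textbf{212}, 495-514 (1999).

\bibitem{Liu}
J. Liu,
\newblock ``Rational vertex operator algebras with $C_1$-cofinite modules,''
\newblock arXiv:2612.33254.

\bibitem{MSV}
F. Malikov, V. Schechtman, A. Vaintrob,
\newblock ``Chiral de Rham complex,''
\newblock Comm. Math. Phys. \textbf{204}, 439-473 (1999).

\bibitem{Mi}
M. Miyamoto,
\newblock ``Modular invariance of vertex operator algebras satisfying $C_2$-cofiniteness,''
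\newblock Duke Math. J. \textbf{122}, 51-91 (2004).

\bibitem{VW}
N. Vander Werf,
\newblock ``Generators and relations for $O_n^\circ(V)$,''
\newblock arXiv:2612.00964.

\bibitem{Zhu}
Y. Zhu,
\newblock ``Modular invariance of characters of vertex operator algebras,''
\newblock J. Amer. Math. Soc. \textbf{9}, 237-302 (1996).

\end{thebibliography}
\end{document}
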